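# Structure recovery by ℓ₀-penalized maximum likelihood for directed acyclic graphs with generic edge weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the $\ell_0$-penalized maximum likelihood estimator finds the graph of a high-dimensional Gaussian directed acyclic graph (DAG) model when nothing is assumed about its partial correlations. The graph is arbitrary, with $p$ nodes and maximal degree $d\ge\log p$. The covariance matrix is well conditioned, and the edge weights are random at the scale $d^{-1/2}$. We show that if $n/(d\log p)\to\infty$, the estimator errs on only $o(pd)$ adjacencies and $o(pd^2)$ unshielded triples. No strong faithfulness, beta-min or equal variance condition is used, and every estimator needs a sample size of order $d\log(p/d)$. On a model covered by this result, the PC-algorithm deletes a fixed fraction of the true edges at all sample sizes from order $d$ up to $2^{d/32}$. The proof rests on two identities, which recover the skeleton of a DAG from the tangent space of its model and the v-structures from the curvature.

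## 1. Introduction

Causal inference from observational data usually begins by estimating the Markov equivalence class of a DAG. The PC-algorithm [Spirtes, Glymour and Scheines (2000)] does this by testing conditional independences. Its high-dimensional theory [Kalisch and Bühlmann (2007)] requires strong faithfulness: the relevant nonzero partial correlations must exceed the noise level. Uhler, Raskutti, Bühlmann and Yu (2013) showed that this often fails when the edge weights are drawn at random.

Van de Geer and Bühlmann (2013) studied $\ell_0$-penalized maximum likelihood as a way around this obstacle. They replaced strong faithfulness by a sparsity condition and a beta-min condition, both imposed on all $p!$ orderings of the variables. They concluded that the estimator has about the right number of edges and is close to some representation of the distribution. Identifying the edges required a much stronger beta-min condition. Their Section 4.3.2 leaves the comparison with the PC-algorithm unresolved, and Uhler et al. (2013) pose the comparison of the two kinds of assumption as an open problem.

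The underlying question is whether penalized likelihood finds the graph for typical weights, in situations where testing does not. We show that it does when the degree is large. The penalized likelihood recovers almost all of the structure, for every graph, at the optimal sample size (Theorems 3.1 and 4.1). The PC-algorithm can require exponentially more observations (Theorem 5.1).

### 1.1. Relation to other work

Raskutti and Uhler (2018) showed that sparsest permutations identify the equivalence class under a condition weaker than faithfulness; see Oh, Oh and Park (2026) for a recent relaxation. In high dimensions, Aragam, Amini and Zhou (2015) prove support recovery for penalized least squares, with sparsity and signal strength again defined over all orderings. Nandy, Hauser and Maathuis (2018), Zhou and Chang (2023) and Xu et al. (2024) use versions of strong faithfulness or of the strong beta-min condition. Jahn et al. (2026) control false positives under weakened faithfulness.

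Optimal sample sizes are known under equal error variances [Gao, Tai and Aragam (2022)] and for strongly faithful polyforests [Gao, Wang and Aragam (2025)]. We know of no earlier result that gives the sample size $d\log p$ for general graphs from genericity of the weights.

Several ideas in the proofs have precursors. Evans (2020) related model selection to tangent spaces, and showed that some DAG models separate only at second order. Boege et al. (2023) bounded the dimension of the intersection of an undirected and a bidirected Gaussian model in terms of their common edges. Lemmas 7.3 and 7.4 are quantitative statements in this spirit for two DAGs. Paying for a data-dependent choice by mutual information is an idea of Russo and Zou (2016). Lemma 7.2 uses the polynomial approximation argument of Demko, Moss and Smith (1984).

### 1.2. Directed graphs and structural errors

Let $G_0$ be the true DAG on $\{1,\dots,p\}$. An *unshielded triple* is a path $i-j-k$ with $i$ and $k$ nonadjacent. It is a *v-structure* if $i\to j\leftarrow k$. For a DAG $G$ we use two error counts:

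- $\Delta_1(G)$ is the number of pairs that are adjacent in exactly one of $G$ and $G_0$.
- $\Delta_2(G)$ is the number of unshielded triples of $G_0$ that either are not unshielded triples of $G$, or are v-structures in exactly one of the two graphs.

Both counts vanish if and only if $G$ and $G_0$ are Markov equivalent [Verma and Pearl (1990)]. We write $|G|$ for the number of edges and set $s=|G_0|$.

## 2. The setting and the estimator

Let $\theta\in\mathbb R^s$ be the vector of edge weights. Let $B(\theta)$ be the $p\times p$ matrix with the weight of $l\to j$ in position $(l,j)$ and zeros elsewhere. Fix a positive diagonal matrix $\Omega$ of error variances, and put
$$\Theta=\Theta(\theta)=(I-B(\theta))\,\Omega^{-1}(I-B(\theta))^T,\qquad \Sigma=\Theta^{-1}.$$
Given $\theta$, the $n\times p$ data matrix $X$ has independent $\mathcal N(0,\Sigma)$ rows. We write $\Sigma_n=X^TX/n$.

### 2.1. The ℓ₀-penalized maximum likelihood estimator

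Let $\omega^2(j|S)$ and $\hat\omega^2(j|S)$ be the residual variances of variable $j$ given the variables in $S$, computed from $\Sigma$ and $\Sigma_n$ respectively. Define
$$\operatorname{score}(G)=\sum_{j=1}^p\log\hat\omega^2(j|\operatorname{pa}_G(j))+\lambda^2|G|.$$
Then $p+\operatorname{score}(G)$ is the minimum of $l_n(\Theta')+\lambda^2|G|$ over the model of $G$, where $l_n(\Theta')=\operatorname{tr}(\Theta'\Sigma_n)-\log\det\Theta'$.

The estimator of van de Geer and Bühlmann minimizes the score over the class $\mathcal G$ of DAGs with in-degrees at most $\alpha n/\log p$. We allow any $\hat G\in\mathcal G$ satisfying
$$\operatorname{score}(\hat G)\le\operatorname{score}(G_0)+\xi\lambda^2pd \tag{2.1}$$
for a fixed $\xi\in[0,1]$. The exact minimizer satisfies this with $\xi=0$ whenever $G_0\in\mathcal G$.

### 2.2. Orderings of the variables

An ordering $\pi$ is a total order $\prec$ on the nodes. A DAG is *compatible* with $\pi$ if $l\prec j$ for each of its edges $l\to j$. Regressing each variable on all its predecessors gives
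$$\Theta(\theta)=(I-f^\pi(\theta))\,\Omega_\pi(\theta)^{-1}(I-f^\pi(\theta))^T .$$
Here $f^\pi_{lj}=0$ unless $l\prec j$, and $\Omega_\pi$ is diagonal. When $\pi$ is understood, $\beta_j$ denotes the $j$th column of $f^\pi$ and $\omega_j^2$ the $j$th diagonal entry of $\Omega_\pi$. If $\pi$ is compatible with $G_0$, then $f^\pi(\theta)=B(\theta)$. For other orderings $f^\pi(\theta)$ may be dense.

## 3. Conditions and main result

**Condition 3.1.** Every node of $G_0$ has at most $d$ neighbours, where $2\le d\le p$.

**Condition 3.2.** The vector $\theta$ is random, with finite second moments and a weakly differentiable density $\rho$ satisfying
$$\int\frac{\|\nabla\rho\|^2}{\rho}\le\frac{s}{\sigma^2}\qquad\text{for some }0<\sigma^2\le\frac1{d+\log p}.$$

The upper bound on $\sigma$ is a normalization, since the inequality remains true when $\sigma$ is decreased. For $\kappa>1$ let
$$\mathcal W_\kappa=\{\theta:\ \kappa^{-1}I\preceq\Theta(\theta)\preceq\kappa I\}.$$
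Expectations below are over both $\theta$ and the data.

**Theorem 3.1.** *For every $\kappa>1$ and $0<\alpha\le1/8$ there are positive constants $A_0,c_0,C_0$ with the following property. Assume Conditions 3.1 and 3.2, let $\lambda^2\ge A_0\log p/n$, and put*
$$H=\min\{\log p,\ \log d\cdot\log(1/\sigma)\},\qquad \varepsilon=\frac{\lambda^2}{\sigma^2}+\frac Hd,\qquad \eta=\varepsilon^{1/4}+\frac1{n\lambda^2}+\xi .$$
*If $\varepsilon\le c_0$, then $G_0\in\mathcal G$, and every $\hat G\in\mathcal G$ satisfying (2.1) obeys*
$$\mathbb E\big[\Delta_1(\hat G)\,1\{\theta\in\mathcal W_\kappa\}\big]\le C_0\,pd\,\eta, \tag{3.1}$$
$$\mathbb E\big[\Delta_2(\hat G)\,1\{\theta\in\mathcal W_\kappa\}\big]\le C_0\,pd^2\,\frac{\eta^{1/8}}{\sigma\sqrt d}. \tag{3.2}$$

**Corollary 3.1.** *Consider a sequence of models satisfying Conditions 3.1 and 3.2, with $\log p\le d\to\infty$, $\sigma\asymp d^{-1/2}$ and $\mathbb P(\theta\in\mathcal W_\kappa)\to1$. Take $\lambda^2=A_0\log p/n$. If $n/(d\log p)\to\infty$, then the $\ell_0$-penalized maximum likelihood estimator satisfies*
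$$\Delta_1(\hat G)=o_P(pd),\qquad \Delta_2(\hat G)=o_P(pd^2).$$

Indeed, $H=O(\log^2d)$ in this case, so $\eta\to0$. The estimator needs no knowledge of $d$, $\sigma$ or $\Omega$.

**Remark 3.1.** Suppose an edge of $G_0$ lies in at least $\gamma d$ v-structures. If $\hat G$ omits or reverses it, all these triples are counted in $\Delta_2$. So at most $2\Delta_2(\hat G)/(\gamma d)$ such edges are omitted or reversed. For fixed $\gamma$ this is $o_P(pd)$ in the setting of Corollary 3.1.

**Remark 3.2.** The theorem applies to every graph satisfying (2.1). It therefore covers a search that is stopped once its optimality gap is $o(\lambda^2pd)$.

## 4. A discussion of the conditions

### 4.1. Generic weights

Condition 3.2 holds if the weights are independent and each has finite variance and Fisher information at most $\sigma^{-2}$. It also holds if an arbitrary fixed weight vector is perturbed by independent $\mathcal N(0,\sigma^2)$ variables. It does not keep weights or partial correlations away from zero.

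Uniform distributions have infinite Fisher information. However, Condition 3.2 enters only through the inequality (7.9) below. For independent uniform weights on intervals of length at least $\sigma$, the right side of (7.9) is replaced by $Cs\delta/\sigma$. The proof of (3.1) then gives the same bound with $\varepsilon^{1/8}$ in place of $\varepsilon^{1/4}$.

### 4.2. Eigenvalues and degrees

The event $\mathcal W_\kappa$ bounds the largest eigenvalue of $\Sigma$, whereas van de Geer and Bühlmann bound only its diagonal. On the other hand, we impose nothing on the other orderings. Their sparsity condition is restrictive even for a binary tree directed away from its root: an ordering that starts with the leaves gives some node about $p/2$ parents.

Suppose $d\ge\log p$ and $\Omega=I$, and let the weights be independent $\mathcal N(0,c^2/d)$ for a small absolute constant $c$. By (F2) below, $\|B(\theta)\|_{\rm op}\le1/2$ with probability tending to one. Thus Corollary 3.1 applies with $\kappa=4$ to *every* graph of maximal degree $d$.

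The errors are measured relative to $pd$, so the result is most informative when the average and maximal degrees are comparable. The bound (3.1) remains informative for some $d\ll\log p$. For example, with $\sigma^2\asymp1/\log p$ it suffices that $n\gg\log^2p$ and $d\gg(\log\log p)^2$. It gives nothing for bounded $d$.

### 4.3. The sample size

Let $p=2dq$. Split the nodes into two layers, each consisting of $d$ groups of size $q$. Join each group of the first layer to each group of the second by an independent, uniformly random perfect matching, directed towards the second layer. The resulting graph has all degrees equal to $d$, and $s=pd/2$.

**Theorem 4.1.** *Draw $G_0$ in this way, with independent $\mathcal N(0,1/d)$ weights and $\Omega=I$. There are absolute constants $c,q_0>0$ such that, if $q\ge q_0$ and $n\le c\,d\log q$, every estimator satisfies $\mathbb P(\Delta_1(\hat G)>s/8)\ge1/2$.*

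For $d\ge\log p$ these models satisfy the conditions of Corollary 3.1, by (F2) and $(I-B)^{-1}=I+B$. Hence $d\log p$ is the optimal order of the sample size when $\log p\le d\le p^{1-\gamma}$ for a fixed $\gamma>0$.

## 5. Comparison with the PC-algorithm

We consider the PC-algorithm run to completion, with Fisher's $z$-test at any level not exceeding $1/2$. Only one property is used: if an edge $v-w$ survives, then independence was rejected given every subset of the final neighbours of $v$ other than $w$. The order-independent version of Colombo and Maathuis (2014) also has this property.

Let $G_0$ be a disjoint union of blocks. Each block has three layers $U,V,W$ of size $m$, with all edges from $U$ to $V$, from $U$ to $W$ and from $V$ to $W$. Thus $d=2m$ and $s=pm$. Let the weights be independent $\mathcal N(0,1/m)$, and let $\Omega=I$.

**Theorem 5.1.** *There are absolute constants $c,C>0$ such that, if $d\ge C$ and $Cd\le n\le2^{d/32}$, the PC-algorithm deletes at least $cs$ true edges in expectation.*

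In this model $(I-B)^{-1}=I+B+B^2$. By (F2), Corollary 3.1 applies with an absolute constant $\kappa$ as soon as $d\ge\log p$. For instance, let $d\asymp\log^2p$. The penalized likelihood makes $o_P(s)$ skeleton errors from $\log^4p$ observations. The PC-algorithm still loses a fixed fraction of the edges when $n$ is any fixed power of $p$.

## 6. Conclusions

For generic weights and large degree, the failure of strong faithfulness does not prevent structure learning. The PC-algorithm removes an edge as soon as one of exponentially many tests accepts. A competitor for the penalized likelihood must instead produce many cancellations within a single ordering, and there are too few orderings for that to happen.

Our results concern approximate recovery and growing degree. We do not claim exact recovery, sharp exponents in Theorem 3.1, or an efficient algorithm for achieving (2.1).

## 7. Proofs

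### 7.1. A brief outline of the proofs

If $\hat G$ scores well and is compatible with $\pi$, then the entries of $f^\pi(\theta)$ outside $\hat G$ are small (Lemma 7.6). A function that is small at a random point tends to have a small gradient there. Lemma 7.5 makes this precise even though $\pi$ depends on $\theta$. Small gradients force the tangent spaces of the two models to be close, and the tangent space determines the skeleton (Lemma 7.3). Repeating the argument for the gradients gives small second derivatives, which control the v-structures (Lemma 7.4).

Throughout, $C$ and $c$ depend only on $\kappa$. We may assume that $\mathcal W_\kappa$ is nonempty. Taking $A_0\ge1$ and $c_0$ small makes $d,p,n$ large and ensures $d\le\alpha n/\log p$.

The norm $\|\cdot\|$ is the Euclidean norm of a vector or array, and $\|\cdot\|_q$ is the Schatten $q$-norm. We write $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm of a linear or bilinear map. The symbol $D$ denotes differentiation in $\theta$, and $\nabla^2$ the entrywise Laplacian. We use four standard facts.

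**(F1)** If $Y$ is a centred Gaussian $p\times p$ matrix with $\|\mathbb EYY^T\|_{\rm op},\|\mathbb EY^TY\|_{\rm op}\le Cd$, then $\mathbb E\|Y\|_6^6\le C'pd^3$. This is the noncommutative Khintchine inequality [Lust-Piquard (1986)].

**(F2)** If $g$ is standard Gaussian in $\mathbb R^s$, then $\|B(g)\|_{\rm op}\le C\sqrt{d+\log p}$ with probability at least $1-p^{-2}$ [Bandeira and van Handel (2016)].

**(F3)** Triangular truncation is bounded in $\|\cdot\|_q$ for $1<q<\infty$, uniformly in the dimension [Gohberg and Krein (1970)]. Taking the diagonal part is a contraction.

**(F4)** Let $\theta\in\mathcal W_\kappa$ and $\Gamma=\Sigma_n-\Sigma$. For a fixed symmetric $M$, with probability at least $1-2e^{-t}$,
$$|\operatorname{tr}(M\Gamma)|\le C\big(\|M\|\sqrt{t/n}+\|M\|_{\rm op}\,t/n\big).$$
For a fixed set $S$ with $|S|+t\le n$, with the same probability, $\|\Gamma_{SS}\|_{\rm op}\le C\sqrt{(|S|+t)/n}$. See Vershynin (2018).

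Call a random $p\times p$ matrix $Y$ *tame* if $\mathbb E\|Y\|_6^6\le Cpd^3$. By (F1), a centred Gaussian matrix is tame if it is supported on a graph of degree at most $d$ and its vector of entries has covariance at most $CI$. A tame matrix has $\mathbb E\|Y\|_4^4\le Cpd^2$. The Cauchy–Schwarz inequality also gives
$$Y\text{ tame and }\ \mathbb E\|Y\|^2\le C\mu\,pd\quad\Longrightarrow\quad\mathbb E\|Y\|_4^4\le C\mu^{1/2}pd^2. \tag{7.1}$$

### 7.2. The dependence on the ordering

**Lemma 7.1.** *The following hold on $\mathcal W_{2\kappa}$, for $f=f^\pi$ and every $\pi$.*

(i) *If $m\le3$, $q_i\in\{2,4,6\}$ and $1/r=\sum_i1/q_i<1$, then $\|D^mf[h_1,\dots,h_m]\|_r\le C\prod_i\|B(h_i)\|_{q_i}$.*

(ii) *$\|f(\theta)-f(\theta')\|\le C\|\theta-\theta'\|$.*

(iii) *$\|\nabla^2f\|\le C\sqrt p\,d$, and $\sum_l\|\nabla f_{lj}\|^2\le Cd$ for each $j$.*

*Proof.* Put $A=(I-f)\Omega_\pi^{-1/2}$. Then $\Theta=AA^T$ and $f=I-A(\operatorname{diag}A)^{-1}$. The matrices $A^{\pm1}$, $(\operatorname{diag}A)^{-1}$, $I-B(\theta)$ and $\Omega^{-1}$ have bounded operator norms. A perturbation $U$ of $\Theta$ changes $A$, to first order, by
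$$A\,\operatorname{tri}(A^{-1}UA^{-T}), \tag{7.2}$$
where $\operatorname{tri}$ is triangular truncation with the diagonal halved.

Differentiate repeatedly, using that $\Theta$ is quadratic in $\theta$. This writes $D^mf$ as a sum of boundedly many terms. Each term contains every $B(h_i)$ once. It is built from these and the bounded matrices above by products, transposition, and applications of $\operatorname{tri}$ or $\operatorname{diag}$ to expressions containing at least one $B(h_i)$. Hölder's inequality and (F3) give (i).

By (7.2), $f$ is a Lipschitz function of $\Theta$ on the convex set $\{(2\kappa)^{-1}I\preceq\Theta\preceq2\kappa I\}$. Also $\|\Theta(\theta)-\Theta(\theta')\|\le C\|\theta-\theta'\|$. This gives (ii).

For (iii), let $h$ be standard Gaussian in $\mathbb R^s$. Then $\nabla^2f=\mathbb E\,D^2f[h,h]$, so (i) gives the first bound. By (7.2), the $j$th column of $Df[h]$ has norm at most $C\|D\Theta[h]A^{-T}e_j\|$. The second bound follows because $\mathbb EB(h)B(h)^T$ and $\mathbb EB(h)^TB(h)$ are at most $dI$. ∎

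**Lemma 7.2.** *There is a map $\pi\mapsto\pi^*$ on orderings, taking at most $e^{CpH}$ values, with the following properties. The orderings $\pi$ and $\pi^*$ agree on every pair adjacent in $G_0$, and $\|f^\pi(\theta)-f^{\pi^*}(\theta)\|^2\le C\sigma^2p$ for all $\theta\in\mathcal W_\kappa$.*

*Proof.* If $H=\log p$, take the identity map. Otherwise, let $W$ be the set of successors of $j$. The $j$th column of $\Theta-\Theta_{\cdot W}\Theta_{WW}^{-1}\Theta_{W\cdot}$ is $(e_j-\beta_j)/\omega_j^2$. Replace $\Theta_{WW}^{-1}$ by
$$\kappa^{-1}\sum_{r<R}(I-\Theta_{WW}/\kappa)^r.$$
The error is at most $\kappa(1-\kappa^{-2})^R$ in operator norm. This is at most $\sigma$ for a suitable integer $1\le R\le C\log(1/\sigma)$.

The entry $\Theta_{uv}$ vanishes unless $u$ and $v$ are within distance two in the skeleton of $G_0$. So the approximating column depends only on which nodes within distance $2R$ of $j$ belong to $W$. Hence two orderings that agree on all pairs within distance $2R$ give vectors $\beta_j$ within $C\sigma$ of each other. Let $\pi^*$ be a fixed representative of the class of $\pi$ under this equivalence.

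The classes correspond to acyclic orientations of a graph of degree at most $d^{2R+1}$. An acyclic orientation is determined by its in-degrees, as one sees by removing sources one at a time. So there are at most $(d^{2R+1}+1)^p$ classes. ∎

### 7.3. Reading the graph from the geometry of its model

Fix $\theta\in\mathcal W_{2\kappa}$ and $\pi$. Put
$$x_i=\Sigma^{1/2}e_i,\qquad y_i=\Sigma^{-1/2}e_i,\qquad q_j=\Sigma^{1/2}(e_j-\beta_j)/\omega_j .$$
The $x_i$ and $y_i$ are dual bases. The $q_j$ are the Gram–Schmidt orthonormalization of the $x_i$ in the order $\pi$. Let $Q$ be the matrix with columns $q_j$, and let $P_S$ be the orthogonal projection onto $\operatorname{span}\{x_l:l\in S\}$.

We have $\langle x_i,q_m\rangle=0$ for $i\prec m$, and $\langle y_i,q_m\rangle=0$ for $m\prec i$. Since $\langle x_j,y_j\rangle=1$, it follows that
$$\langle x_j,q_m\rangle\langle y_j,q_m\rangle=1\{m=j\}. \tag{7.3}$$
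Also, $P_Sy_i=0$ if $i\notin S$, and $\langle y_i,P_Sx_i\rangle=1$ if $i\in S$.

Write $u\odot v=uv^T+vu^T$ and $\operatorname{sym}M=M+M^T$. Each symmetric matrix has a unique decomposition
$$U=\sum_jv_j\odot q_j+\sum_jc_jq_jq_j^T,\qquad v_j\in\operatorname{span}\{x_l:l\prec j\},$$
and $\|U\|^2=2\sum\|v_j\|^2+\sum c_j^2$. For a DAG $G$ compatible with $\pi$, with parent sets $S_j$, define
$$L(U)=\sum_jv_jq_j^T,\qquad L_G(U)=\sum_jP_{S_j}v_jq_j^T=\sum_jP_{S_j}Uq_jq_j^T,$$
$$\Pi_GU=\operatorname{sym}L_G(U),\qquad \Pi_{\rm d}U=\sum_jc_jq_jq_j^T,\qquad N_G=I-\Pi_G-\Pi_{\rm d}.$$
The last three maps are orthogonal projections on the space of symmetric matrices. The ranks of $\Pi_G$ and $\Pi_{\rm d}$ are $|G|$ and $p$. We write $L_0,\Pi_0,N_0$ for the maps built from $G_0$ and an ordering compatible with $G_0$.

Let $U(h)=\Sigma^{1/2}D\Theta[h]\Sigma^{1/2}$. Differentiating the factorization in Section 2.2 gives
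$$L(U(h))=-\Sigma^{1/2}Df^\pi[h]\,\Omega_\pi^{-1/2}Q^T. \tag{7.4}$$
For an ordering compatible with $G_0$ we have $Df^\pi[h]=B(h)$, and $\Omega_\pi$ is constant. Therefore $h\mapsto U(h)$ maps $\mathbb R^s$ onto the range of $\Pi_0$, with singular values in $[c,C]$.

Finally, define
$$T^\pi(G;\theta)=\sum_{(l,j)\notin G}\|\nabla f^\pi_{lj}(\theta)\|^2.$$

**Lemma 7.3.** *For $\theta\in\mathcal W_{2\kappa}$ and $G$ compatible with $\pi$,*
$$\Delta_1(G)\le C\|\Pi_G-\Pi_0\|_{\rm HS}^2,\qquad \|\Pi_G-\Pi_0\|_{\rm HS}^2\le|G|-s+C\big(T^\pi(G;\theta)+p\big).$$

*Proof.* We claim that for $i\ne k$,
$$y_i^T\,\Pi_G(x_i\odot x_k)\,y_k=1\{i\text{ and }k\text{ are adjacent in }G\}. \tag{7.5}$$
With $U=x_i\odot x_k$, we have
$$y_i^TL_G(U)y_k=\sum_j\langle P_{S_j}y_i,Uq_j\rangle\langle q_j,y_k\rangle.$$
Only indices $j$ with $i\in S_j$ contribute. For these, $i\prec j$, so $Uq_j=x_i\langle x_k,q_j\rangle$. By (7.3) the sum equals $1\{i\in S_k\}$. The transposed term equals $1\{k\in S_i\}$, which proves (7.5).

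The left side of (7.5) is a linear functional of $\Pi_G$ that does not involve the ordering. Applying it to both graphs gives
$$\Delta_1(G)\le C\sum_{i<k}\|(\Pi_G-\Pi_0)(x_i\odot x_k)\|^2\le C\|\Pi_G-\Pi_0\|^2_{\rm HS}.$$
The last step holds because $M\mapsto\Sigma^{1/2}M\Sigma^{1/2}$ has bounded norm.

For the second assertion, note that
$$\|\Pi_G-\Pi_0\|^2_{\rm HS}=|G|-s+2\|N_G\Pi_0\|^2_{\rm HS}+2\|\Pi_{\rm d}\Pi_0\|^2_{\rm HS}.$$
The last term is at most $2p$. By (7.4), $\|N_GU(h)\|^2\le C\sum_{(l,j)\notin G}(Df^\pi_{lj}[h])^2$. Summing over an orthonormal basis of $\mathbb R^s$ completes the proof. ∎

Let $G^\pi$ be the skeleton of $G_0$ oriented according to $\pi$. Let $F=F^\pi(\theta)$ be the array of the partial derivatives $\partial_af^\pi_{lj}$, for $a\le s$ and $(l,j)\notin G^\pi$. Put $t=\|F\|^2/(pd)$. By Lemma 7.1, $t\le C$.

**Lemma 7.4.** *For $\theta\in\mathcal W_{2\kappa}$ and every $\pi$:*

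(i) $\Delta_2(G^\pi)\le C\|DF\|^2+Cpd^2(t+1/d)^{1/4}$;

(ii) $\|(DF)^TF\|\le Ct^{1/8}\sqrt p\,d$ *and* $|\langle F,\nabla^2F\rangle|\le Ct^{1/2}pd^2$.

*Proof.* Write $G=G^\pi$ and $f=f^\pi$. Define the bilinear map
$$\mathcal Q_G(U,\tilde U)=N_G\operatorname{sym}\big(L_G(U)L_G(\tilde U)^T\big),$$
and define $\mathcal Q_0$ in the same way for $G_0$.

*Step 1: an identity.* For an unshielded triple $i-j-k$ of $G$, we claim that
$$y_i^T\,\mathcal Q_G(x_i\odot y_j,\ x_k\odot x_j)\,y_k=1\{i\to j\leftarrow k\text{ in }G\}. \tag{7.6}$$
The left side is $\sum_my_i^TN_G(u_m\odot\tilde u_m)y_k$, where
$$u_m=P_{S_m}(x_i\odot y_j)q_m,\qquad \tilde u_m=P_{S_m}(x_k\odot x_j)q_m.$$
The projection $N_G$ preserves the space of symmetric matrices with range in $\operatorname{span}\{x_l:l\prec m\}$. So the $m$th term vanishes unless $i,k\prec m$. In that case
$$u_m=\langle y_j,q_m\rangle P_{S_m}x_i,\qquad \tilde u_m=\langle x_j,q_m\rangle P_{S_m}x_k.$$
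By (7.3), only $m=j$ remains. The sum is thus zero unless $i,k\prec j$, which means that the triple is a v-structure. If it is one, the sum equals $y_i^TN_G(x_i\odot x_k)y_k$. In this expression the identity contributes $1$, $\Pi_G$ contributes $0$ by (7.5), and $\Pi_{\rm d}$ contributes $0$ by (7.3). This proves (7.6).

Apply (7.6) to $G$ and to $G_0$, which have the same unshielded triples. Sum the squared differences, and enlarge the sum so that the two arguments range independently over all index pairs. As in Lemma 7.3, this gives
$$\Delta_2(G)\le C\|\mathcal Q_0-\mathcal Q_G\|^2_{\rm HS}=C\,\mathbb E\|\mathcal Q_0(U,\tilde U)-\mathcal Q_G(U,\tilde U)\|^2, \tag{7.7}$$
where $U$ and $\tilde U$ are independent standard Gaussian symmetric matrices.

*Step 2: an expansion.* Write $\Pi_0U=U(h)$. Then $h$ is centred Gaussian with covariance at most $CI$. Put
$$Z=L_0(U),\qquad Z'=L(\Pi_0U),\qquad Y=\Pi_{\rm d}\Pi_0U,\qquad Z_G=L_G(U).$$
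Tildes denote the corresponding quantities for $\tilde U$.

We expand $\Sigma^{1/2}\Theta(\theta+ah+b\tilde h)\Sigma^{1/2}$ in two ways. The true ordering gives
$$(I+aZ+b\tilde Z)(I+aZ+b\tilde Z)^T.$$
The ordering $\pi$ gives $M_1M_2M_1^T$, where, up to terms $O(a^2+b^2)$,
$$M_1=I+aZ'+b\tilde Z'+abZ'',\qquad M_2=I+aY+b\tilde Y+abY''.$$
Here $Z''=-\Sigma^{1/2}D^2f[h,\tilde h]\,\Omega_\pi^{-1/2}Q^T$, and $Y''$ is in the range of $\Pi_{\rm d}$. Equating the coefficients of $ab$ and applying $N_G$, we obtain
$$\begin{aligned}\mathcal Q_0(U,\tilde U)-\mathcal Q_G(U,\tilde U)={}&(N_0-N_G)\operatorname{sym}(Z\tilde Z^T)+N_G\operatorname{sym}Z''\\&+N_G\operatorname{sym}\big(Z'\tilde Z'^T-Z_G\tilde Z_G^T+Z'\tilde Y+\tilde Z'Y\big).\end{aligned}\tag{7.8}$$

*Step 3: the three terms.* Put $\mu=t+1/d$. Since $|G|=s$, Lemma 7.3 shows that $\|\Pi_0-\Pi_G\|^2_{\rm HS}$ and $\|N_0-N_G\|^2_{\rm HS}$ are at most $C\mu pd$. For the parent sets of either graph,
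$$\sum_jP_{S_j}\preceq C\sum_j\sum_{l\in S_j}x_lx_l^T\preceq CdI.$$

For a symmetric $M$, the variance of $\langle M,\operatorname{sym}(Z\tilde Z^T)\rangle$ is $\sum_j\|P_{S_j}MP_{S_j}\|^2\le Cd\|M\|^2$, where the $S_j$ are the parent sets in $G_0$. So the first term of (7.8) has second moment at most $C\mu pd^2$. The second term has second moment at most $C\|DF\|^2$, by the argument at the end of Lemma 7.3.

The matrices $Z$ and $Z_G$ are tame by (F1). Hence $Z'$ and $Y$ are tame by (F3). Moreover $\mathbb E\|Y\|^2\le p$, and the identity
$$Z'-Z_G=(L-L_G)(\Pi_0U)+L_G\big((\Pi_0-\Pi_G)U\big)$$
gives $\mathbb E\|Z'-Z_G\|^2\le C\mu pd$. By (7.1), both $Y$ and $Z'-Z_G$ satisfy $\mathbb E\|\cdot\|_4^4\le C\mu^{1/2}pd^2$. Hölder's inequality now bounds the second moment of the third term by $C\mu^{1/4}pd^2$. With (7.7), this proves (i).

*Step 4: proof of (ii).* Now let $h,\tilde h$ be independent standard Gaussian vectors. Let $R(h)$ be $Df[h]$ with the entries in $G$ set to zero. Both $Df[h]$ and its restriction to $G$ are tame, by Lemma 7.1 and (F1). So $R(h)$ is tame, and $\mathbb E\|R(h)\|^2=tpd$. For a unit vector $u$, Lemma 7.1(i) and (7.1) give
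$$\langle(DF)^TF,u\rangle=\mathbb E\langle D^2f[u,h],R(h)\rangle\le\mathbb E\,\|D^2f[u,h]\|_{4/3}\|R(h)\|_4\le Ct^{1/8}\sqrt p\,d.$$
Finally, $\|\nabla^2F\|^2\le\mathbb E\|D^3f[h,\tilde h,\tilde h]\|^2\le Cpd^3$. The Cauchy–Schwarz inequality gives the remaining bound. ∎

### 7.4. Integration by parts after selection

**Lemma 7.5.** *Assume Condition 3.2. Let $\ell$ be a random label with at most $N$ values, depending on $\theta$ in an arbitrary way. Let $g$ be standard Gaussian in $\mathbb R^s$ and independent of $(\theta,\ell)$, and put $\bar\theta=\theta+\delta g$ with $\delta>0$. For each value of the label, let $V_\ell:\mathbb R^s\to\mathbb R^s$ be Lipschitz with compact support. Then*
$$\mathbb E\operatorname{div}V_\ell(\bar\theta)\le\Big(\frac s{\sigma^2}+\frac{2\log N}{\delta^2}\Big)^{1/2}\big(\mathbb E\|V_\ell(\bar\theta)\|^2\big)^{1/2}.$$

*Proof.* Gaussian integration by parts, conditionally on $(\theta,\ell)$, gives
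$$\delta\,\mathbb E\operatorname{div}V_\ell(\bar\theta)=\mathbb E\langle V_\ell(\bar\theta),g\rangle=\mathbb E\big\langle V_\ell(\bar\theta),\mathbb E[g\mid\bar\theta,\ell]\big\rangle.$$
A distribution with mean $m$ has Kullback–Leibler divergence at least $\|m\|^2/2$ from $\mathcal N(0,I)$. Writing $\mathsf I$ for mutual information, we get
$$\mathbb E\|\mathbb E[g\mid\bar\theta,\ell]\|^2\le2\,\mathsf I(g;\bar\theta,\ell)\le2\,\mathsf I(g;\bar\theta)+2\log N.$$
The quantity $\mathsf I(g;\bar\theta)$ is the entropy of $\bar\theta$ minus that of $\theta$. By de Bruijn's identity, it equals half the integral over $u\in[0,\delta^2]$ of the Fisher information of $\theta+\sqrt u\,g$. Convolution does not increase Fisher information [Stam (1959); Barron (1986)]. Therefore
$$\mathsf I(g;\bar\theta)\le\frac{s\delta^2}{2\sigma^2}. \tag{7.9}$$
The Cauchy–Schwarz inequality finishes the proof. ∎

### 7.5. Bounds for the estimator

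Let $\hat S_j$ be the parent sets of $\hat G$.

**Lemma 7.6.** *Fix $\theta\in\mathcal W_\kappa$ and $K\ge1$ with $Kd\lambda^2\le c$. Put $J=\{j:|\hat S_j|\le Kd\}$. If $A_0$ is large enough, then with probability at least $1-p^{-2}$:*

(a) *$|\hat G|\le3pd$, and*
$$|\hat G|-s\le\frac C{A_0}\big(\Delta_1(\hat G)+p\big)+Cpd\Big(\frac1{n\lambda^2}+\xi\Big);$$

(b) *for every $\pi$ compatible with $\hat G$,*
$$\sum_{j\in J}\sum_{l\notin\hat S_j}f^\pi_{lj}(\theta)^2\le CK\lambda^2pd.$$

*Proof.* For an ordering $\pi$, let $a_j=(e_j-\beta_j)/\omega_j$. These are the columns of the matrix $A$ in Lemma 7.1. For a set $S$ of predecessors of $j$, put
$$\Lambda_j(S)=\log\frac{\omega_j^2}{\hat\omega^2(j|S)}+a_j^T\Sigma_na_j-1.$$
For every $\pi$ we have $\sum_j(\log\omega_j^2+a_j^T\Sigma_na_j)=l_n(\Theta)$. Also $p+\operatorname{score}(G_0)\le l_n(\Theta)+\lambda^2s$. So for $\pi$ compatible with $\hat G$, (2.1) gives
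$$\lambda^2(|\hat G|-s-\xi pd)\le\sum_j\Lambda_j(\hat S_j). \tag{7.10}$$

*Step 1: upper bounds for $\Lambda_j$.* Condition on the columns of $X$ preceding $j$. Then $X_j=\omega_j(m+z)$, where $m$ is fixed and $z=Xa_j\sim\mathcal N(0,I_n)$. Let $P$ be the projection onto the span of $X_S$, and let $r=|S|\le n/4$. We have
$$n\Lambda_j(S)=\|z\|^2-n-n\log\big(\|(I-P)(m+z)\|^2/n\big).$$
Absorb the factor $e^{\|z\|^2/4}$ into the Gaussian density. Since a noncentral chi-square variable stochastically dominates a central one, the conditional expectation satisfies
$$\mathbb E\,e^{n\Lambda_j(S)/4}\le e^{-n/4}2^{n/2}\,\mathbb E\big(2\chi^2_{n-r}/n\big)^{-n/4}=e^{-n/4}2^{n/2}(n/4)^{n/4}\,\frac{\boldsymbol\Gamma(n/4-r/2)}{\boldsymbol\Gamma(n/2-r/2)},$$
where $\boldsymbol\Gamma$ is the gamma function. By Stirling's formula the right side is bounded at $r=0$. Its logarithmic derivative in $r$ is bounded on $[0,n/4]$. It is therefore at most $C^{r+1}$.

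By successive conditioning, these bounds multiply over any set $J'$ of nodes. There are at most $p!\,2^p$ pairs $(\pi,J')$. For each $\pi$, at most $p^{2k}$ compatible graphs have $\Delta_1=k$. Markov's inequality and a union bound show that, with probability at least $1-p^{-3}$,
$$\sum_{j\in J'}\Lambda_j(\operatorname{pa}_G(j))\le\frac Cn\Big(|G|+(p+\Delta_1(G))\log p\Big) \tag{7.11}$$
for all $\pi$, all $J'$ and all $G\in\mathcal G$ compatible with $\pi$.

Combine (7.10) and (7.11), using $\Delta_1(\hat G)\le|\hat G|+s$ and $s\le pd/2$. For large $A_0$ this gives $|\hat G|\le3pd$, and then the rest of (a). Applying (7.11) to the complement of $J$ gives
$$-\sum_{j\in J}\Lambda_j(\hat S_j)\le C\lambda^2pd. \tag{7.12}$$

*Step 2: lower bounds for $-\Lambda_j$.* Put $k=\lfloor Kd\rfloor$ and $\zeta=C\sqrt{Kd\log p/n}$, which is small. By (F4), with probability at least $1-p^{-3}$,
$$|u^T\Gamma v|\le\zeta\|u\|\|v\|$$
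for all $u,v$ supported on a common set of size at most $2k+2$.

For $j\in J$, let $u_j$ be the coefficient vector of the population residual of variable $j$ given $\hat S_j$, scaled so that $u_j^T\Sigma u_j=1$. Put
$$b_j=\log\frac{\omega^2(j|\hat S_j)}{\omega_j^2}\ge0,\qquad b=\sum_{j\in J}b_j.$$
Then $u_j^T\Sigma a_j=e^{-b_j/2}$, and so $\|u_j-a_j\|^2\le\kappa b_j$. Vectors $v$ supported on $\hat S_j$ satisfy $u_j^T\Sigma v=0$. Minimizing over such $v$, we find
$$\frac{\hat\omega^2(j|\hat S_j)}{\omega^2(j|\hat S_j)}=\min_v\,(u_j+v)^T\Sigma_n(u_j+v)\ge1+u_j^T\Gamma u_j-C\zeta^2.$$
Consequently,
$$-\Lambda_j(\hat S_j)\ge b_j+u_j^T\Gamma u_j-a_j^T\Gamma a_j-C\zeta^2.$$

Let $\tilde a_j$ retain the $k+1$ entries of $a_j$ that are largest in absolute value, with the others set to zero. Since $u_j$ has at most $k+1$ nonzero entries, $\|\tilde a_j-a_j\|\le\|u_j-a_j\|$. It follows that $|u_j^T\Gamma u_j-\tilde a_j^T\Gamma\tilde a_j|\le C\zeta\sqrt{b_j}$. Summing over $J$ gives
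$$-\sum_{j\in J}\Lambda_j(\hat S_j)\ge b-C\zeta\sqrt{pb}-Cp\zeta^2+\operatorname{tr}(M\Gamma),\qquad M=\sum_{j\in J}(\tilde a_j\tilde a_j^T-a_ja_j^T). \tag{7.13}$$

*Step 3: the remaining term.* Let $\tilde A$ have columns $\tilde a_j$. The rows of $A$ have squared norm at most $\kappa$. Applying the Cauchy–Schwarz inequality to each row gives
$$\|\tilde Aw\|^2\le\kappa\sum_l\ \sum_{j:\tilde A_{lj}\ne0}w_j^2\le\kappa(k+1)\|w\|^2.$$
Hence $\|M\|_{\rm op}\le Ck$ and $\|M\|\le C\sqrt{kb}$.

The matrix $M$ depends on the data only through $(\pi,J)$. Apply (F4) with $t=Cp\log p$ and a union bound. With probability at least $1-p^{-3}$,
$$|\operatorname{tr}(M\Gamma)|\le C\big(\zeta\sqrt{pb}+p\zeta^2\big).$$
Now (7.12) and (7.13) give $b\le CK\lambda^2pd$. Finally, $u_j$ vanishes outside $\hat S_j\cup\{j\}$, so
$$\sum_{l\notin\hat S_j}(f^\pi_{lj})^2\le\omega_j^2\|u_j-a_j\|^2\le Cb_j.$$
This proves (b). ∎

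### 7.6. Collecting the results: proof of Theorem 3.1

Put $\delta=\sigma\sqrt\varepsilon$ and $K=\varepsilon^{-1/4}$. Then $\delta\ge\lambda$, $\delta^2d\ge c\sigma^2$ and $Kd\lambda^2\le\varepsilon^{3/4}$. Let $\mathcal T$ be the event that $\theta\in\mathcal W_\kappa$ and the conclusions of Lemma 7.6 hold.

Choose an ordering $\hat\pi$ compatible with $\hat G$. Let $\pi=\hat\pi^*$ be given by Lemma 7.2, and write $f=f^\pi$. Obtain $G^*$ from $\hat G$ by deleting the edges that are incompatible with $\pi$. None of the deleted edges joins a pair adjacent in $G_0$.

Let the label $\ell$ be $(\pi,J)$ on $\mathcal T$. Off $\mathcal T$ it takes a null value, for which all vector fields below are zero. The label has at most $e^{CpH}$ values. With $\bar\theta=\theta+\delta g$, Lemma 7.5 gives
$$\mathbb E\operatorname{div}V_\ell(\bar\theta)\le C\,\frac{\sqrt{pd}}\sigma\,\big(\mathbb E\|V_\ell(\bar\theta)\|^2\big)^{1/2}. \tag{7.14}$$

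We also need a cutoff. Let $r(\theta')$ be the operator norm distance from $B(\theta')$ to $B(\mathcal W_\kappa)$, and put
$$\chi=\min\{1,(2-8\kappa r)_+\}.$$
This function is $8\kappa$-Lipschitz. Its support is compact and contained in $\mathcal W_{2\kappa}$. Since $\delta^2(d+\log p)\le\varepsilon$, (F2) and Lemma 7.6 give
$$\mathbb P\big(\theta\in\mathcal W_\kappa,\text{ and either }\mathcal T\text{ fails or }\chi(\bar\theta)<1\big)\le2p^{-2}. \tag{7.15}$$
Below, all functions are evaluated at $\bar\theta$. We write $\mathbb E'$ for expectation restricted to the event $\mathcal T\cap\{\bar\theta\in\mathcal W_{2\kappa}\}$.

*Step 1: the skeleton.* Put
$$R^2=\sum_{j\in J}\ \sum_{l:(l,j)\notin G^*}f_{lj}(\bar\theta)^2.$$
Lemmas 7.6(b), 7.2 and 7.1(ii) give $\mathbb E'R^2\le CK\delta^2pd$.

Let $\tau=K\delta$. Let $\psi$ be the matrix obtained by clipping $f_{lj}$ to $[-\tau,\tau]$ for $j\in J$, with zeros in the other columns. Then $\|\psi\|^2\le\tau^2|G^*|+R^2$, so $\mathbb E'\|\psi\|^2\le CK^2\delta^2pd$.

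The vector field $V_\ell=\chi\,(Df)^T\psi$ depends only on the label, and not otherwise on $\hat G$. Almost everywhere,
$$\operatorname{div}V_\ell=\chi\sum_{j\in J}\sum_l1\{|f_{lj}|<\tau\}\|\nabla f_{lj}\|^2+\chi\langle\psi,\nabla^2f\rangle+\langle\nabla\chi,(Df)^T\psi\rangle.$$
By (7.14), Lemma 7.1 and $\sqrt d\le1/\sigma$,
$$\mathbb E'\,\chi\sum_{j\in J}\sum_l1\{|f_{lj}|<\tau\}\|\nabla f_{lj}\|^2\le C\frac{\sqrt{pd}}\sigma\,K\delta\sqrt{pd}=CK\sqrt\varepsilon\,pd.$$

Two further kinds of terms occur in $T^\pi(G^*;\bar\theta)$. In the columns of $J$, at most $R^2/\tau^2$ entries outside $G^*$ have $|f_{lj}|\ge\tau$, and each contributes at most $C$. There are at most $3p/K$ columns outside $J$, and each contributes at most $Cd$ by Lemma 7.1(iii). Altogether,
$$\mathbb E'\,\chi\,T^\pi(G^*;\bar\theta)\le Cpd\,(K\sqrt\varepsilon+1/K)\le Cpd\,\varepsilon^{1/4}. \tag{7.16}$$

We have $\Delta_1(\hat G)=\Delta_1(G^*)+|\hat G|-|G^*|$. Apply Lemma 7.3 to $G^*$ at $\bar\theta$. For a constant $C_1\ge1$ this gives
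$$\Delta_1(\hat G)\le C_1(|\hat G|-s)+C\big(T^\pi(G^*;\bar\theta)+p\big).$$
Insert Lemma 7.6(a), and take $A_0$ so large that the resulting multiple of $\Delta_1(\hat G)$ on the right is at most $1/2$. Since $p\le Cpd\varepsilon$, (7.16) yields
$$\mathbb E'\,\chi\,\Delta_1(\hat G)\le Cpd\,\eta. \tag{7.17}$$
Together with (7.15) and $\Delta_1\le p^2$, this proves (3.1).

*Step 2: the v-structures.* Let $F=F^\pi$ and $t=\|F\|^2/(pd)$. An edge of $G^*$ that is not in $G^\pi$ is counted in $\Delta_1(\hat G)$. Hence
$$\|F\|^2\le T^\pi(G^*;\bar\theta)+C\Delta_1(\hat G).$$
By (7.16) and (7.17), $\mathbb E'\chi t\le C\eta$.

Now take $V_\ell=\chi^2(DF)^TF$. Its divergence is
$$\chi^2\|DF\|^2+\chi^2\langle F,\nabla^2F\rangle+2\chi\langle\nabla\chi,(DF)^TF\rangle.$$
By (7.14), Lemma 7.4(ii) and Jensen's inequality,
$$\mathbb E'\chi^2\|DF\|^2\le C\frac{\sqrt{pd}}\sigma\sqrt p\,d\,\eta^{1/8}+Cpd^2\eta^{1/2}\le Cpd^2\,\frac{\eta^{1/8}}{\sigma\sqrt d}.$$
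Since $1/d\le C\eta$, Lemma 7.4(i) gives the same bound for $\mathbb E'\chi^2\Delta_2(G^\pi)$.

A pair of nodes lies in at most $2d$ unshielded triples of $G_0$. The orderings $\hat\pi$ and $\pi$ agree on pairs adjacent in $G_0$. Therefore
$$\Delta_2(\hat G)\le\Delta_2(G^\pi)+2d\,\Delta_1(\hat G).$$
Combining this with (7.15), (7.17) and $\Delta_2\le pd^2$ proves (3.2). ∎

### 7.7. Proof of Theorem 4.1

The graph is uniform over $(q!)^{d^2}\ge(q/e)^s$ possibilities. Two of them that lie within distance $s/8$ of a common graph differ in at most $s/8$ of the $s$ choices of a matching partner. So at most $2^sq^{s/8}$ of them lie within distance $s/8$ of any given estimate.

In this model $\det\Sigma=1$ and $\operatorname{tr}\Sigma=p+\|B\|^2$. Hence
$$\mathsf I(G_0;X)\le n\,\mathbb E\,\mathrm{KL}\big(\mathcal N(0,\Sigma)\,\|\,\mathcal N(0,I)\big)=\tfrac n2\,\mathbb E\|B\|^2=np/4.$$
Fano's inequality gives
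$$\mathbb P\big(\Delta_1(\hat G)\le s/8\big)\le\frac{np/4+\log2}{s\,(\frac78\log q-2)}.$$
This is at most $1/2$ under the stated conditions. ∎

### 7.8. Proof of Theorem 5.1

In this proof all constants are absolute. The test accepts independence whenever the sample partial correlation is at most $1/(2\sqrt n)$ in absolute value.

Fix a block and a node $v\in V$. Write $X_v=X_Ub+\epsilon_v$, and put $Y=(X_U,X_V)$ and $Z=(X_U,\epsilon_v)$. Let $\zeta$ be a small constant. If $m$ and $n/m$ are large, standard bounds for Gaussian matrices show that the following hold together with probability at least $1/2$:

- the singular values of $Y$ lie in $[c\sqrt n,C\sqrt n]$;
- $\|Z^TZ/n-I\|_{\rm op}\le\zeta$;
- $\|b\|\le2$, and at least $m/2$ entries of $b$ exceed $1/(2\sqrt m)$ in absolute value.

We condition on $Y$ and on the weights of the edges into $V$, and assume these three properties.

*Step 1: many well separated residuals.* Fix $N\subseteq U$ with $|N|\ge3m/4$. At least $m/4$ elements of $N$ carry large entries of $b$. By the Varshamov–Gilbert bound, there are $M\ge2^{m/32}$ subsets of these elements whose pairwise symmetric differences have size at least $m/32$.

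For each such subset $S$, let $R_S$ be the residual of $X_v$ after projection on $X_S$, and put $r_S=R_S/\|R_S\|$. We can write $R_S=Zc_S$, where $c_S$ agrees with $b$ on $U\setminus S$. Since $\|R_S\|\le\|X_v\|\le C\sqrt n$, we have $\|c_S\|\le C$.

Take two distinct sets $S,S'$. After interchanging them if necessary, $T=S\setminus S'$ satisfies $\|b_T\|^2\ge1/256$. The vector $X_Tb_T$ is orthogonal to $R_S$, whereas
$$\langle X_Tb_T,R_{S'}\rangle/n\ge\|b_T\|^2-C\zeta\|b_T\|\ge c.$$
It follows that $|\langle r_S,r_{S'}\rangle|\le1-c$.

*Step 2: some test accepts.* Conditionally, the columns $X_w$ for $w\in W$ are independent $\mathcal N(0,YY^T/m+I)$. On the column space of $Y$, this covariance lies between $c\nu^2I$ and $C\nu^2I$, where $\nu^2=n/m$. Put $z_S=\langle r_S,X_w\rangle/\nu$. Each $z_S$ has density at least $c$ on $[-1,1]$. By Step 1, each pair has joint density at most $C$.

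Let $\mathcal M$ be the number of sets $S$ with $|z_S|\le1/(4\nu)$. Then
$$\mathbb E\mathcal M\ge cM/\nu,\qquad \mathbb E\mathcal M^2\le\mathbb E\mathcal M+CM^2/\nu^2.$$
Since $n\le2^{m/16}$, we have $M\ge\nu$. The second moment method gives $\mathbb P(\mathcal M>0)\ge c$.

The residual of $X_w$ after projection on $Y$ is independent of the $z_S$. Its norm is at least $\sqrt n/2$ with probability at least $1/2$. When this happens and $|z_S|\le1/(4\nu)$, the sample partial correlation of $X_v$ and $X_w$ given $X_S$ is at most $1/(2\sqrt n)$ in absolute value. So, with probability at least some constant $c_1>0$, the test for $(v,w)$ accepts given some subset of $N$.

*Step 3: uniformity in $N$.* These events are conditionally independent over $w\in W$. At least $c_1m/2$ of them occur, except with probability $e^{-c_1m/8}$. Choose $0<\gamma\le1/4$ so small that at most $e^{c_1m/16}$ sets $N\subseteq U$ have $|N|\ge(1-\gamma)m$. For large $m$, the conclusion then holds for all these sets at once, with conditional probability at least $1/2$.

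On that event, let $N$ be the set of final neighbours of $v$ in $U$. If $|N|<(1-\gamma)m$, the algorithm has deleted more than $\gamma m$ edges into $v$. Otherwise it has deleted at least $c_1m/2$ edges out of $v$. Thus the expected number of deleted true edges at $v$ is at least $cm$. The $p/3$ nodes in the middle layers are pairwise nonadjacent, so summing over them gives the bound $cs$. ∎
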